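# A short proof that the correlation length of planar FK percolation diverges for 1 ≤ q ≤ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Duminil-Copin's theorem that the correlation length of FK percolation on $\mathbb Z^2$ with $1\le q\le4$ diverges at the critical point. For $q=4$ we count the turns of the loops that surround the origin in a box. For $q<4$ we apply Smirnov's identity in a spiral-shaped domain and condition on one lowest crossing. The only probabilistic inputs are the standard Markov and monotonicity properties of the model.

## 1. Introduction

Fix $q\in[1,4]$. The free FK measure on a finite graph $G=(V,E)$ is
$$\phi_{G,p}(\omega)\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}q^{c(\omega)},\qquad \omega\subset E,$$
where $\omega$ is the set of open edges and $c(\omega)$ is the number of clusters. Let $\phi_p$ be the limit of these measures on the boxes $\Lambda_N=[-N,N]^2\subset\mathbb Z^2$. The correlation length $\xi(p)$ is defined by
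$$\frac1{\xi(p)}=\tau(p)=\inf_{n\ge1}\Big(-\frac1n\log\phi_p\big(0\leftrightarrow(n,0)\big)\Big).$$
By supermultiplicativity, the infimum is also the limit. Put $p_c=\sqrt q/(1+\sqrt q)$. This is the critical point [2], although the proof uses only its value.

**Theorem** (Duminil-Copin [3]). *For every $q\in[1,4]$, $\xi(p)\to\infty$ as $p\nearrow p_c$.*

### Previous proofs

The proof in [3] uses the parafermionic observable of Smirnov [12] and Riva–Cardy [11]. It is short for $q\le3$. For $3<q\le4$ it works on the universal cover of the punctured plane, with a second observable at $q=4$. The main difficulty is to return from the cover to the plane. This takes four lemmas on primal and dual crossings, followed by a gluing construction.

Duminil-Copin, Sidoravicius and Tassion [4] streamlined that proof using ideas from their Russo–Seymour–Welsh (RSW) theory. They also showed that the theorem is equivalent to continuity of the phase transition.

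Glazman and Lammers [5] proved continuity without observables or RSW theory. They first prove delocalisation of the six-vertex height function, using a new FKG property, the non-coexistence theorem and $\mathbb T$-circuits. They then apply the Baxter–Kelland–Wu coupling. A further route, through the Bethe ansatz, is described in [8]. Recent preprints on scaling limits [1, 10] give far more information, by far heavier methods.

### What is new

The theorem is known; the contribution is its proof, which has two new ingredients.

1. **For $q=4$**, we weight each turn of each loop by the index of the loop about the origin. This settles the endpoint in a few lines, in an ordinary box (Section 3).
2. **For $q<4$**, we keep from [3] the idea of using several sheets, but we let the domain grow geometrically as it winds. With this shape, the whole return to the plane reduces to one application of Lemma 3, whose proof conditions on a single lowest crossing (Sections 5 and 6).

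We use no dual paths, RSW estimates, ergodic theory or six-vertex model. The edge-switching computation in Lemma 2 is Smirnov's, and we reprove it in full. Conditioning on a lowest crossing is classical, and a comparison between the cover and a planar domain wired along a path also appears in [9].

## 2. Preliminaries

### Standard facts

For a set $B$ of vertices, let $\phi^B_{G,p}$ be the FK measure in which the vertices of $B$ are identified, or *wired*. We use the following facts, valid for all $q\ge1$ [6, Chapters 3 and 4].

* **FKG.** Increasing events are positively correlated.
* **Comparison.** Given the edges outside a subgraph $D$, the configuration in $D$ follows the FK measure on $D$ in which vertices joined from outside are wired. Wiring more vertices, or enlarging the graph, increases the probability of increasing events. In particular, each edge is open with probability at least $p/(p+q(1-p))$.
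* **Symmetry.** The measure $\phi_p$ is invariant under the symmetries of $\mathbb Z^2$.

By comparison, $\phi_p(0\leftrightarrow x)=\sup_N\phi_{\Lambda_N,p}(0\leftrightarrow x)$. Thus $\tau(p)$ is an infimum of continuous functions of $p$, and so $\limsup_{p\nearrow p_c}\tau(p)\le\tau(p_c)$. **It therefore suffices to prove that $\tau(p_c)=0$.**

From now on $p=p_c$, and we drop it from the notation. Each edge is then open with probability at least $1/(1+\sqrt q)\ge1/3$. By reflection and FKG,
$$\phi(0\leftrightarrow x)^2\le\phi\big(0\leftrightarrow(2x_1,0)\big)\le e^{-2\tau|x_1|}.$$
Hence
$$\phi(x\leftrightarrow y)\le e^{-\tau|x_1-y_1|}\qquad\text{for all }x,y\in\mathbb Z^2.\tag{1}$$

### Loops

Let $G$ be a box, or one of the spirals defined in Section 4. In both cases $G$ consists of the vertices and edges of a topological disc tiled by unit squares. Wherever a vertex lacks one of its four lattice edges, attach a half-edge pointing out of the disc. We call it a *stub*.

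Around each vertex, draw the diamond whose corners are the four points at distance $1/2$ in the lattice directions, and orient it counterclockwise. Given $\omega$, join the sides of the diamonds into loops as follows:

* at a stub or a closed edge, stay on the same diamond, which is a left turn, of sign $+1$;
* at an open edge, pass to the neighbouring diamond, which is a right turn, of sign $-1$.

After their corners are rounded, the loops are disjoint simple curves tracing the boundaries of the clusters. Each cluster has one counterclockwise *outer loop*, and one clockwise loop in each of its bounded faces. By Euler's formula there are $2c(\omega)+|\omega|-|V|$ loops. Since $p_c/(1-p_c)=\sqrt q$,
$$\phi_G(\omega)\ \propto\ \sqrt q^{\ \#\text{loops}}.$$

We need two properties of the loops.

**Turning.** The signs of the turns of a loop add up to $4$ if it is counterclockwise, and to $-4$ if it is clockwise. This is the Umlaufsatz [7]: the tangent of a simple closed plane curve rotates by $\pm2\pi$.

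**Switching.** Fix an edge $e$. Two strands turn at $e$, and changing the state of $e$ exchanges their continuations. So the configurations split into pairs $(\omega,\omega')$, differing only at $e$, of the following form:

* in $\omega$, two distinct loops $\ell_1,\ell_2$ each turn once at $e$, with the same sign $\varepsilon$;
* in $\omega'$, they are merged into one loop $\ell'$, which turns twice at $e$, with sign $-\varepsilon$.

All other loops are unchanged, so $\phi_G(\omega)=\sqrt q\,\phi_G(\omega')$.

## 3. The case q = 4

**Lemma 1.** *Let $q=4$ and $G=\Lambda_n$. Then*
$$\sum_{\text{stubs }y}\phi_G(\text{the loop through }y\text{ surrounds }0)\ \ge\ 4 .$$

*Proof.* Let $\operatorname{ind}(\ell)\in\{-1,0,1\}$ be the index (winding number) of a loop $\ell$ about the origin. Define
$$X=\sum_{\text{turns}}(\text{sign of the turn})\cdot\operatorname{ind}(\text{loop making the turn}).$$
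Summing loop by loop shows that $X$ is four times the number of loops surrounding the origin. The outer loop of the cluster of the origin is one of these, so $X\ge4$.

Now sum location by location. Fix an edge $e$ and a switching pair $(\omega,\omega')$. The loop $\ell'$ consists of the oriented segments of $\ell_1$ and $\ell_2$, so $\operatorname{ind}(\ell')=\operatorname{ind}(\ell_1)+\operatorname{ind}(\ell_2)$. The turns at $e$ therefore contribute
$$\varepsilon\operatorname{ind}(\ell')\ \text{ to }X(\omega),\qquad -2\varepsilon\operatorname{ind}(\ell')\ \text{ to }X(\omega').$$
Since $\phi_G(\omega)=2\phi_G(\omega')$, these contributions cancel in expectation. Only the stubs remain. A stub contributes at most $1$, and contributes $0$ unless its loop surrounds the origin. ∎

There are $2n+1$ stubs on each side of $\Lambda_n$. Suppose that the loop through a stub on the right side surrounds the origin. Then the vertex of that stub is connected to $\{0\}\times[-n,n]$. By comparison and (1), this has probability at most $(2n+1)e^{-\tau n}$. The four sides are symmetric, so Lemma 1 gives
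$$(2n+1)^2e^{-\tau n}\ge1\qquad\text{for all }n .$$
Hence $\tau=0$, which proves the theorem for $q=4$.

## 4. Spirals

From now on $1\le q<4$. Write $\sqrt q=2\cos\mu$ with $0<\mu\le\pi/3$. Fix an integer $k\ge1$ such that
$$\sin\big((k+2)\mu\big)\le0,\tag{2}$$
for example $k=\lceil\pi/\mu\rceil-2$.

Let $\rho(x_1,x_2)=(-1-x_2,\,x_1)$ be the quarter turn about $z_0=(-\frac12,-\frac12)$. Given positive integers $n_0,n_1,\dots$, consider the lattice rectangles
$$Q_j=\rho^{\,j-1}\big([0,n_j]\times[0,n_{j+1}]\big),\qquad 1\le j\le k .$$
For other $j$, let $Q_j$ be empty. The *spiral* $G$ is the disjoint union of these rectangles, together with the lattice edges between $Q_j$ and $Q_{j+1}$ for each $j$. Its *root* $o$ is the vertex $(0,0)$ of $Q_1$.

Rectangles that overlap in the plane lie on different sheets of the universal cover of $\mathbb C\setminus\{z_0\}$. The map $z\mapsto\log(z-z_0)$ identifies this cover with a plane. It rotates tangent vectors by $-\arg(z-z_0)$, which returns to its initial value along any closed curve in the cover. It therefore preserves the total turning of loops, and Section 2 applies to $G$.

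After rotation by $\rho^{-(j-1)}$, three consecutive rectangles, when nonempty, become
$$\begin{aligned}
Q_{j-1}&=[0,n_j]\times[-n_{j-1}-1,\,-1],\\
Q_j&=[0,n_j]\times[0,n_{j+1}],\\
Q_{j+1}&=[-n_{j+2}-1,\,-1]\times[0,n_{j+1}].
\end{aligned}\tag{3}$$
For $1\le j\le k+1$, the *outer side* $S_j$ is the set of vertices of $Q_{j-1}\cup Q_j$ whose first coordinate in this picture is $n_j$. The stubs of $G$ are of three kinds:

* the *outer* stubs, one for each $j$ and each vertex of $S_j$, pointing right in picture (3);
* the *initial* stubs, along the bottom of $Q_1$;
* the *final* stubs, along the left side of $Q_k$ in picture (3) with $j=k$.

**Lemma 2.** *For every such spiral,*
$$\sum_{j=1}^{k+1}\ \sum_{x\in S_j}\phi_G(o\leftrightarrow x)\ \ge\ \sin\mu .$$

*Proof.* Let $\gamma$ be the outer loop of the cluster of $o$. The south-west side of the diamond of $o$ lies outside the disc, and so do the stubs. Hence $\gamma$ always contains that side, and it visits a stub $y$ exactly when the vertex of $y$ is connected to $o$. We denote this event by $o\leftrightarrow y$.

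Start $\gamma$ in the middle of that south-west side. Let the *winding* $W$ be the sum of the signs of the turns made so far. It starts at $0$ and ends at $4$. Put $t=e^{i\mu}$, so that $t+t^{-1}=\sqrt q$. The increments of $t^W$ along $\gamma$ add up to $t^4-1$. We compute their expectation location by location.

*Edges.* Fix an edge $e$ and a switching pair $(\omega,\omega')$. If $\gamma(\omega)$ is neither $\ell_1$ nor $\ell_2$, then $\gamma$ is the same in both configurations and makes no turn at $e$.

Otherwise $\gamma(\omega')$ is $\gamma(\omega)$ with a detour around the other loop inserted at $e$. The two windings agree before the detour. They also agree after it, because both end at $4$. So if the turn at $e$ in $\omega$ takes $W$ from $a$ to $a+\varepsilon$, the two turns in $\omega'$ take it from $a$ to $a-\varepsilon$ and from $a+2\varepsilon$ to $a+\varepsilon$. Now
$$(t^{a-\varepsilon}-t^a)+(t^{a+\varepsilon}-t^{a+2\varepsilon})=-\sqrt q\,(t^{a+\varepsilon}-t^a).$$
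Since $\phi_G(\omega)=\sqrt q\,\phi_G(\omega')$, the increments at $e$ cancel in expectation.

*Stubs.* Suppose that $\gamma$ visits a stub $y$. It still does so after any edge is opened, and by the previous paragraph it arrives there with the same winding. This winding is therefore a constant $W_y$, which can be read off from the configuration with all edges open. The increment at $y$ is $(t-1)t^{W_y}$. Taking expectations and dividing by $t-1$ gives
$$\sum_{\text{stubs }y}t^{W_y}\,\phi_G(o\leftrightarrow y)=1+t+t^2+t^3.\tag{4}$$

When all edges are open, $\gamma$ follows the boundary of $G$. Left and right turns alternate along a straight side, so $W_y$ is constant along that side. The first turn of $\gamma$ is at an initial stub, so $W_y=0$ for initial stubs. From the last final stub, $\gamma$ returns to its start by turning left once, and then right at each of the $k-1$ edges that wind around $z_0$. So final stubs satisfy $W_y+1-(k-1)=4$, that is, $W_y=k+2$.

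Take imaginary parts in (4). The initial stubs contribute zero, and the final stubs contribute at most zero by (2). Each outer stub contributes at most $\phi_G(o\leftrightarrow y)$. The right-hand side gives $\sin\mu+\sin2\mu+\sin3\mu\ge\sin\mu$. ∎

## 5. An open path as a wired wall

For positive integers $L,m,s,h$, define the following subgraph $H$ of $\mathbb Z^2$ and two parts $B,S$ of its boundary:
$$\begin{aligned}
H&=\big([-L,m]\times[0,h]\big)\cup\big([0,m]\times[-s,0]\big),\\
B&=\big([-L,0]\times\{0\}\big)\cup\big(\{0\}\times[-s,0]\big),\\
S&=\{m\}\times[-s,h].
\end{aligned}$$

```
        +------------------------------------+ (m,h)
        |                                    |
        |                 H                  | S
 (-L,0) ########################## (0,0)     |
                    B            #           |
                          (0,-s) #-----------+
```

The next lemma says that, if $\tau>0$, the wired set $B$ is unlikely to reach $S$ when $s$ is small compared with $m$ and $L/m$ is bounded. To see why, we build a substitute for $B$ under $\phi$. The short part costs about $3^{-s}$. The long part is replaced by an open path, which costs about $e^{-\tau L}$. Extending this path to $S$ produces a connection of length $L+m$, which costs at least $e^{-\tau(L+m)}$.

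**Lemma 3.** *For every $\delta>0$ there is $C=C(\delta,q)$ such that, whenever $h\ge C$,*
$$\phi_H^B(B\leftrightarrow S)\le C\,|S|\,3^s\,e^{\delta L-\tau m}.$$

*Proof.* Choose $r\ge1$ with $\phi(0\leftrightarrow(r,0))>e^{-(\tau+\delta)r}$. Then choose $w\ge1$ so large that this inequality still holds for connections within $\mathbb Z\times[-w,w]$. Assume $h\ge2w$, and put
$$R=[-L,0]\times[0,2w],\qquad I=\{0\}\times[-s,2w].$$
Let $A$ be the event that all edges of $I$ are open and $R$ has an open left–right crossing. A chain of $\lceil L/r\rceil$ translates of the connection above, starting from $(-L,w)$, contains such a crossing. So FKG gives
$$\phi(A)\ge3^{-(s+2w)}\,e^{-(\tau+\delta)(L+r)}.\tag{5}$$

Partition $A$ into events $A_\Gamma$ according to the lowest open left–right crossing $\Gamma$ of $R$. The event $A_\Gamma$ depends only on the edges of $I$ and on the edges of $R$ on or below $\Gamma$.

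Fix $\Gamma$, and let $P=\Gamma\cup I$. Let $U$ be the set of vertices that can be reached from $S$ by lattice paths in $H$ avoiding $P$. Let $D$ be the graph formed by the edges of $H$ with an endpoint in $U$, so that every vertex of $D$ lies in $U$ or in $P$.

By planarity, $U$ contains no vertex of $R$ on or below $\Gamma$. Hence $U\cap B=\varnothing$, and $A_\Gamma$ depends only on edges outside $D$. Let $F$ be the event that $S$ is connected to $P$ in $D$. Then
$$\phi(F\mid A_\Gamma)\ \ge\ \phi_D^{P\cap D}(F)\ \ge\ \phi_H^B(F)\ \ge\ \phi_H^B(B\leftrightarrow S).$$
The first inequality is comparison, applied in a large box before passing to the limit: on $A_\Gamma$, all of $P$ is wired from outside $D$. The second is comparison again: under $\phi_H^B$, only vertices of $P$ can be wired from outside $D$. The third holds because a path from $S$ to $B$ must meet $P$, and stays in $D$ until it does.

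On $A_\Gamma\cap F$, the left side of $R$ is connected to $S$. Summing over $\Gamma$ and using (1), we obtain
$$\phi(A)\,\phi_H^B(B\leftrightarrow S)\le(2w+1)\,|S|\,e^{-\tau(L+m)}.$$
Together with (5), this proves the lemma with $C=(2w+1)\,3^{2w}e^{(\tau+\delta)r}$. ∎

## 6. Proof of the theorem for q < 4

Suppose that $\tau>0$. Choose an integer $K\ge2$ with $(\log3)/K\le\tau/4$, and set $\delta=\tau/(4K^2)$. Let $G$ be the spiral with side lengths
$$n_j=K^jn,$$
where $n$ is large.

Fix $j\in\{1,\dots,k+1\}$. In picture (3), the part of $G$ spanned by $Q_{j-1}\cup Q_j\cup Q_{j+1}$ is a subgraph of $H$, with
$$m=n_j,\qquad s=m/K+1,\qquad h=Km,\qquad L=K^2m+1,$$
and $S_j\subset S$. This part is attached to the rest of $G$ only at vertices of $B$. The root $o$ either lies outside this part or belongs to $B$. So an open path from $S_j$ to $o$ must reach $B$ within this part.

By comparison, $\phi_G(o\leftrightarrow x)\le\phi_H^B(B\leftrightarrow S)$ for every $x\in S_j$. Lemma 3 now gives
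$$\sum_{x\in S_j}\phi_G(o\leftrightarrow x)\ \le\ C\,|S|^2\,3^{m/K+1}\,e^{\delta(K^2m+1)-\tau m}\ \le\ C'\,n_j^2\,e^{-\tau n_j/2},$$
where $C'$ does not depend on $n$. By Lemma 2,
$$0<\sin\mu\le C'\sum_{j=1}^{k+1}n_j^2\,e^{-\tau n_j/2}.$$
Since $k$ is fixed, the right-hand side tends to $0$ as $n\to\infty$. This is a contradiction, so $\tau=0$. Together with Section 3, this proves the theorem for all $q\in[1,4]$. ∎

**Remark.** Lemma 2 also yields the second theorem of [3], that $\sum_x\phi(0\leftrightarrow x)=\infty$ for $1\le q\le3$, by the argument given there. In this range (2) holds with $k=4$. If all $n_j$ equal $n$, the spiral is a subgraph of $\mathbb Z^2$, and its outer sides cover each boundary vertex of $[-n-1,n]^2$ at most twice. It remains to apply comparison and sum over $n$.

## References

1. E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, *Conformal invariance of the planar four-state Potts model and its random-cluster representation*, arXiv:2610.08507.
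2. V. Beffara and H. Duminil-Copin, *The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$*, Probab. Theory Related Fields 153 (2012), 511–542.
3. H. Duminil-Copin, *Divergence of the correlation length for critical planar FK percolation with $1\le q\le4$ via parafermionic observables*, J. Phys. A 45 (2012), 494013; arXiv:1208.3787.
4. H. Duminil-Copin, V. Sidoravicius and V. Tassion, *Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$*, Comm. Math. Phys. 349 (2017), 47–107.
5. A. Glazman and P. Lammers, *Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models*, Comm. Math. Phys. 406 (2025); arXiv:2306.01527.
6. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
7. H. Hopf, *Über die Drehung der Tangenten und Sehnen ebener Kurven*, Compositio Math. 2 (1935), 50–62.
8. I. Manolescu, *Exploring the phase transition of planar FK-percolation*, arXiv:2502.08394.
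9. E. Mukoseeva and D. Smirnova, *Another proof of $p_c=\sqrt q/(1+\sqrt q)$ on $\mathbb Z^2$ with $q\in[1,4]$ for random-cluster model*, arXiv:1812.03487.
10. OpenAI, *Conformal limits of critical square-lattice random-cluster interfaces*, preprint, 2026, github.com/openai/math.
11. V. Riva and J. Cardy, *Holomorphic parafermions in the Potts model and stochastic Loewner evolution*, J. Stat. Mech. (2006), P12001.
12. S. Smirnov, *Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model*, Ann. of Math. 172 (2010), 1435–1467.
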